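\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\app}{{}^{\frown}}

\begin{document}
\title[Weak square and the covering property]{A short proof that weak square is compatible with the covering property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson proved from large cardinals that the covering property $\CP^*(\lambda)$ is consistent with $\square(\lambda,2)$ and, for $\lambda=\kappa^+$, with $\square_{\kappa,2}$. We give a simpler proof, for the same models, that treats inaccessible cardinals, successors of regular cardinals, and $\aleph_{\omega+1}$ by a single argument. The proof uses no threading forcing and no absorption theorem, and no embedding is lifted through the square forcing. Instead, we read a generic collapsing map as a list of moves in a game on that forcing.
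\end{abstract}
\maketitle

\section{Introduction}

One way to measure a compactness principle is to ask how much of Jensen's square it refutes. This paper concerns the covering property $\CP$, which grew out of Viale's work on the Singular Cardinals Hypothesis \cite{viale, vialecovering} and was studied further by Sharon and Viale \cite{sharonviale}. Viale \cite{vialecovering} showed that $\CP(\lambda,\omega)$ refutes $\square(\lambda)$. Lambie-Hanson \cite[Section 3]{lh} showed that allowing a second club at each level removes the conflict, even for the stronger principle $\CP^*(\lambda)$. His theorem has three cases. He obtains $\CP^*(\lambda)$ together with $\square(\lambda,2)$ at an inaccessible $\lambda$, from an indestructibly supercompact cardinal; together with $\square_{\kappa,2}$ at $\lambda=\kappa^+$ for regular uncountable $\kappa$, from a measurable cardinal and GCH; and together with $\square_{\aleph_\omega,2}$ at $\lambda=\aleph_{\omega+1}$, from infinitely many supercompact cardinals. We reprove all three.

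The proof in \cite{lh} threads the generic square sequence by a further forcing. In the successor cases, it absorbs the square and threading forcings into a L\'evy collapse by a theorem of Magidor \cite{magidor}, and lifts an embedding through each stage of the construction. It then shows that the product of the resulting quotient with itself is distributive, and returns to the intended model by a preservation lemma for locally downward coherent matrices. Related results on narrow systems \cite{narrow, revisited} likewise pass through preservation lemmas.

Our proof takes place before the square sequence is added and uses one elementary property of the square forcing: two interleaved runs of the usual strategy have a common continuation. From a generic enumeration of the conditions we extract a run, by skipping the illegal moves. The image of this run under an embedding is a short run, so it has a lower bound, and this is all that we need from the large cardinal. Threading posets, absorption, quotients, and local downward coherence are thereby avoided. The only lifting is the trivial one through a L\'evy collapse.

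Several ideas are borrowed. The use of the column at $\sup j[\lambda]$ and the diagonalization in Theorem \ref{mainthm} are adapted from \cite{lh}, in particular from Lemma 3.1 there. Placing two clubs at a limit level so that two constructions can continue side by side is essential in \cite{lh} as well. It goes back to Jensen's separation of $\square_{\kappa,2}$ from $\square_\kappa$; see also \cite{cfm, sakai, susice}. Forcing with the partial plays of a game is an old device (compare \cite{foreman}), and Yoshinobu \cite{yoshinobu} used a different strengthening of strategic closure to reprove Magidor's theorem on PFA and weak squares.

Section \ref{defsect} recalls the principles involved. In Section \ref{closuresect}, we isolate the property of the square forcing mentioned above and prove that it yields $\CP$. In Section \ref{squaresect}, we verify this property and deduce the three cases.

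We follow \cite{jech} for notation and for basic facts about forcing and large cardinals. Limit ordinals are nonzero, and decreasing sequences need not be strictly decreasing. A poset is \emph{$\nu$-closed} if its decreasing sequences of length less than $\nu$ have lower bounds. The poset ${}^{<\nu}A$ is ordered by end-extension, and $\Coll(\nu,I)$ is the product of the posets ${}^{<\nu}\alpha$, $\alpha\in I$, with supports of size less than $\nu$. We write $j[X]$ for the pointwise image of $X$ under $j$.

\section{Covering matrices and square sequences}\label{defsect}

\begin{definition}
For regular cardinals $\theta<\lambda$, a \emph{$\theta$-covering matrix for $\lambda$} is a family $\mc D=\langle D(i,\beta)\mid i<\theta,\ \beta<\lambda\rangle$ such that:
\begin{enumerate}
\item for each $\beta<\lambda$, the sets $D(i,\beta)$ are $\subseteq$-increasing in $i$ and have union $\beta$;
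\item if $\beta<\gamma<\lambda$, then each $D(i,\beta)$ is contained in some $D(k,\gamma)$.
\end{enumerate}
A set is \emph{covered} if it is contained in some $D(i,\beta)$. $\CP(\mc D)$ says that there is an unbounded $T\subseteq\lambda$ all of whose subsets of size $\theta$ are covered.
\end{definition}

The principle $\CP(\lambda,\theta)$ asserts $\CP(\mc D)$ for those $\theta$-covering matrices for $\lambda$ that are locally downward coherent, and $\CP^*(\lambda)$ asserts $\CP(\lambda,\theta)$ for every regular $\theta$ with $\theta^+<\lambda$. We will prove $\CP(\mc D)$ for all covering matrices of these dimensions, so the definition of local downward coherence is not needed.

\begin{definition}
A sequence $\langle\mc C_\alpha\mid\alpha<\delta\rangle$ is \emph{coherent} if:
\begin{enumerate}
\item $\mc C_\alpha$ consists of one or two clubs in $\alpha$ when $\alpha$ is a limit, and is empty otherwise;
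\item if $C\in\mc C_\beta$ and $\alpha<\beta$ is a limit point of $C$, then $C\cap\alpha\in\mc C_\alpha$.
\end{enumerate}
$\square(\lambda,2)$ asserts that there is a coherent sequence of length $\lambda$ with no \emph{thread}, that is, no club $C\subseteq\lambda$ such that $C\cap\alpha\in\mc C_\alpha$ at every limit point $\alpha<\lambda$ of $C$. $\square_{\kappa,2}$ asserts that there is a coherent sequence of length $\kappa^+$ whose clubs all have order type at most $\kappa$.
\end{definition}

\section{Double closure and the covering property}\label{closuresect}

Two decreasing sequences in a poset, possibly of different lengths, are \emph{mutually cofinal} if each term of either is extended by a term of the other.

\begin{definition}
Let $\bb P$ be a poset and $\tau$ an ordinal. Suppose that $L$ assigns, to each decreasing sequence $a$ in $\bb P$ of limit length less than $\tau$, a set $L(a)$ of lower bounds for $a$. A \emph{run} is a decreasing sequence $a$ of length less than $\tau$ such that $a(\xi)\in L(a\restriction\xi)$ for every limit $\xi$ in its domain. We call $\bb P$ \emph{doubly $\tau$-closed} if $L$ can be chosen so that
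\[
L(a)\cap L(b)\neq\emptyset
\]
whenever $a$ and $b$ are mutually cofinal runs of limit length.
\end{definition}

Thus a run may pass to any stronger condition at a successor step, and $L$ lists the legal moves at a limit step. The property persists when $\tau$ is decreased.

\begin{lemma}\label{distlemma}
If $\bb P$ is doubly $\tau$-closed, then every run has a lower bound. For every infinite cardinal $\zeta<\tau$, the intersection of $\zeta$ dense open sets is dense, so $\bb P$ adds no $\zeta$-sequences of ordinals.
\end{lemma}

\begin{proof}
Taking $a=b$, we see that $L(a)\neq\emptyset$ for every run $a$ of limit length. This proves the first statement. It also lets us build, from any given condition, a run of length $\zeta$ that enters the $\xi$th dense open set at step $\xi+1$. A lower bound for this run lies in the intersection.
\end{proof}

\begin{theorem}\label{mainthm}
Let $\theta<\nu\leq\lambda$ be regular cardinals, let $\tau\geq\nu$, and let $\bb P$ be doubly $\tau$-closed with $|\bb P|\geq\lambda$. Let $\bb R={}^{<\nu}\bb P\times\bb Q$, where $\bb Q$ is $\nu$-closed. Suppose that in every extension by $\bb R$ there is an elementary embedding $j:V\to M$, with $M$ transitive, such that
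\[
j\restriction\nu=\mathrm{id},\qquad j(\tau)>\nu,\qquad j(\lambda)>\nu,\qquad j\circ f\in M,
\]
where $f:\nu\to\bb P$ is the surjection added by the first factor. Then $\bb P$ forces that $\CP(\mc D)$ holds for every $\theta$-covering matrix $\mc D$ for $\lambda$.
\end{theorem}

\begin{proof}
Assume that $s_0\in\bb P$ forces $\dot{\mc D}$ to be a counterexample.

Given $u\in{}^{<\tau}\bb P$, read its terms in order, keeping a term exactly when appending it to those already kept produces a run. The result is a run, which we call $\rho(u)$. The map $\rho$ respects end-extensions and unions of chains.

We work below $r_0=(\langle s_0\rangle,1_{\bb Q})$ in $\bb R$. For $r=(u,c)$ and $s\in\bb P$, let $r\app s=(u\app\langle s\rangle,c)$, and let $\pi(r)$ be the last term of $\rho(u)$, if there is one. If there is none, then $\pi(r\app s)=s$ for any $s\in L(\rho(u))$. So $\pi$ is defined on a dense set, and conditions of $\bb R$ are taken from this set from now on. The map $\pi$ is order preserving, and
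\[
\pi(r\app s)=s\quad\text{whenever } s\leq\pi(r).
\]

\begin{claim}\label{gclaim}
There is an $\bb R$-name $\dot g$ for a function from $\lambda$ to $\theta$ such that, for all $r\leq r_0$ and $X\in[\lambda]^{\leq\theta}$:
\begin{enumerate}
\item if $\pi(r)$ forces $X\subseteq\dot D(i,\beta)$ for a fixed pair $(i,\beta)$, then $r$ forces that $\dot g[X]$ is bounded in $\theta$;
\item if $\pi(r)$ forces that $X$ is not covered, then $r$ forces that $\dot g[X]$ is unbounded in $\theta$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $K$ be $\bb R$-generic with $r_0\in K$, and let $f$ and $j$ be as in the hypothesis. By the maximal principle, it is enough to find $g\in V[K]$ that behaves as required for all $r\in K$.

In $M$, the sequence $j\circ f$ has length $\nu<j(\tau)$, so $j(\rho)(j\circ f)$ is a run in $j(\bb P)$. Let $m$ be a lower bound for it. If $r=(u,c)\in K$, then $j(u)=j\circ u$ is an initial segment of $j\circ f$, so $j(\rho(u))$ is an initial segment of this run. Hence
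\[
m\leq j(\pi(r))\quad\text{for all } r\in K.
\]
In particular, $m$ forces that $j(\dot{\mc D})$ is a $\theta$-covering matrix for $j(\lambda)$. Write $\dot D^*(i,\beta)$ for its entries.

If $h:\bb P\to\lambda$ is a surjection in $V$, then $j(h)\circ(j\circ f)$ belongs to $M$ and maps $\nu$ onto $j[\lambda]$. Thus $\eta=\sup j[\lambda]$ is less than $j(\lambda)$. By Lemma \ref{distlemma}, applied in $M$, we can strengthen $m$ so that, for every $\alpha<\lambda$, it decides the least $i$ with $j(\alpha)\in\dot D^*(i,\eta)$. Let $g(\alpha)$ be this value.

Now let $r\in K$ and $X\in([\lambda]^{\leq\theta})^V$, so that $j(X)=j[X]$. In case (1), $m$ forces $j[X]\subseteq\dot D^*(i,j(\beta))$. Since $j(\beta)<\eta$, there are $k<\theta$ and an extension of $m$ forcing $j[X]\subseteq\dot D^*(k,\eta)$, so $g\leq k$ on $X$. In case (2), $m$ forces that $j[X]$ is contained in no $\dot D^*(k,\eta)$, so $g[X]$ is unbounded.
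\end{proof}

Since $\bb R$ is $\theta^+$-closed, it forces $\mathrm{cf}(\lambda)>\theta$. So there are $r_1\leq r_0$ and $i^*<\theta$ such that $r_1$ forces $\dot g^{-1}\{i^*\}$ to be unbounded in $\lambda$. Starting from $p_0=q_0=r_1$, we build decreasing sequences $\langle p_k\mid k\leq\theta\rangle$ and $\langle q_k\mid k\leq\theta\rangle$ in $\bb R$, and ordinals $\alpha_k<\lambda$ for $k<\theta$, such that
\[
\pi(p_k)=\pi(q_k),\qquad p_{k+1}\Vdash\dot g(\alpha_k)=i^*,\qquad q_{k+1}\Vdash\dot g(\alpha_k)>k.
\]

\emph{Successor step.} Given $p_k$ and $q_k$, consider the $\bb P$-name
\[
\dot T=\{(\check\alpha,\pi(p))\mid p\leq p_k\text{ and }p\Vdash\dot g(\alpha)=i^*\}.
\]
For any $s\leq\pi(p_k)$ and $\beta<\lambda$, there are $\alpha>\beta$ and $p\leq p_k\app s$ forcing $\dot g(\alpha)=i^*$, and then $\pi(p)\leq s$ forces $\alpha\in\dot T$. So $\pi(p_k)$ forces that $\dot T$ is unbounded. It also forces that $\CP(\dot{\mc D})$ fails, and $\bb P$ adds no $\theta$-sequences. We can therefore fix $X\in[\lambda]^\theta$ and $s\leq\pi(p_k)=\pi(q_k)$ forcing that $X$ is a subset of $\dot T$ that is not covered.

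By Claim \ref{gclaim}(2), there are $\alpha_k\in X$ and $q\leq q_k\app s$ forcing $\dot g(\alpha_k)>k$. Since $\pi(q)\leq s$ forces $\alpha_k\in\dot T$, there is $p\leq p_k$ forcing $\dot g(\alpha_k)=i^*$ such that $\pi(p)$ and $\pi(q)$ have a common extension $t$. Put $p_{k+1}=p\app t$ and $q_{k+1}=q\app t$.

\emph{Limit step.} Let $k\leq\theta$ be a limit. Let $u$ be the union of the first coordinates of the $p_l$, $l<k$, and let $c$ be a lower bound for their second coordinates. Obtain $v$ and $d$ from the $q_l$ in the same way. The runs $\rho(u)$ and $\rho(v)$ have limit length, since both grew at each successor step. They are mutually cofinal, since the conditions $\pi(p_l)=\pi(q_l)$ are cofinal in both. Choose $t\in L(\rho(u))\cap L(\rho(v))$, and put $p_k=(u,c)\app t$ and $q_k=(v,d)\app t$.

This completes the construction. Let $Y=\{\alpha_k\mid k<\theta\}$. Then $p_\theta$ forces that $\dot g[Y]$ is bounded, and $q_\theta$ forces that it is unbounded. By Claim \ref{gclaim}(2), $\pi(p_\theta)$ does not force that $Y$ is uncovered, so some $s\leq\pi(p_\theta)=\pi(q_\theta)$ forces $Y\subseteq\dot D(i,\beta)$ for a fixed pair $(i,\beta)$. By Claim \ref{gclaim}(1), $q_\theta\app s$ forces that $\dot g[Y]$ is bounded, a contradiction.
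\end{proof}

After a L\'evy collapse, the required embedding is the usual one.

\begin{corollary}\label{collapsecor}
Let $\theta<\nu<\kappa\leq\lambda$ be regular cardinals, and let $G$ be $\Coll(\nu,{<}\kappa)$-generic over $V$. In $V[G]$, let $\bb P$ be doubly $(\nu+1)$-closed and of size $\chi\geq\lambda$. If $\kappa$ is $\chi$-supercompact in $V$, then $\bb P$ forces over $V[G]$ that $\CP(\mc D)$ holds for every $\theta$-covering matrix $\mc D$ for $\lambda$.
\end{corollary}

\begin{proof}
Let $j:V\to N$ witness that $\kappa$ is $\chi$-supercompact, and let $\bb R=\Coll(\nu,[\kappa,j(\kappa)))$. Separating the coordinate $\chi$, we write $\bb R={}^{<\nu}\chi\times\bb Q$, where $\bb Q$ is $\nu$-closed in $V[G]$. A bijection $e:\chi\to\bb P$ in $V[G]$ identifies the first factor with ${}^{<\nu}\bb P$. If $K$ is $\bb R$-generic over $V[G]$, then $j$ lifts to $j:V[G]\to N[G\times K]$. Let $f_0:\nu\to\chi$ be the map added by $K$ at coordinate $\chi$. Then $f=e\circ f_0$ and
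\[
j\circ f=j(e)\circ(j\restriction\chi)\circ f_0\in N[G\times K].
\]
So Theorem \ref{mainthm} applies in $V[G]$, with $\tau=\nu+1$.
\end{proof}

\section{Forcing weak squares}\label{squaresect}

We use the same posets as \cite{lh}. For regular uncountable $\lambda$, the poset $\bb S(\lambda)$ consists of the coherent sequences $s=\langle\mc C^s_\alpha\mid\alpha\leq\gamma^s\rangle$ of \emph{height} $\gamma^s<\lambda$, ordered by end-extension. For an uncountable cardinal $\kappa$, the poset $\bb S^*(\kappa)$ consists of the conditions in $\bb S(\kappa^+)$ whose clubs all have order type at most $\kappa$.

\begin{proposition}\label{squareprop}
$\bb S(\lambda)$ is doubly $\lambda$-closed, and $\bb S^*(\kappa)$ is doubly $(\kappa+1)$-closed.
\end{proposition}

\begin{proof}
For a decreasing sequence $a$, let $C_a$ be the set of heights of its terms. If $a$ has limit length, let $L(a)$ consist of the lower bounds $s$ for $a$ of height $\delta=\sup C_a$ such that $\delta\in C_a$ or $C_a\in\mc C^s_\delta$.

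Let $a$ and $b$ be mutually cofinal runs of limit length. They have the same union, and $\delta=\sup C_a=\sup C_b$ is less than $\lambda$ (respectively, $\kappa^+$). If $\delta\in C_a$, then both runs are eventually equal to one condition, which lies in $L(a)\cap L(b)$.

Suppose that $\delta\notin C_a$. Given a limit point $\alpha<\delta$ of $C_a$, let $\xi$ be least such that $a(\xi)$ has height at least $\alpha$. Then $C_{a\restriction\xi}=C_a\cap\alpha$ is cofinal in $\alpha$, so $\xi$ is a limit and $a(\xi)\in L(a\restriction\xi)$. This gives $\alpha\in C_a$ and $C_a\cap\alpha\in\mc C^{a(\xi)}_\alpha$. The same holds for $b$. Hence we obtain a condition in $L(a)\cap L(b)$ by adding the level $\mc C_\delta=\{C_a,C_b\}$ to the common union. For $\bb S^*(\kappa)$, note that the order types of $C_a$ and $C_b$ are bounded by the lengths of the runs, which are at most $\kappa$.
\end{proof}

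\begin{remark}
We recall why these posets add the intended sequences. By Lemma \ref{distlemma}, they add no sequences of ordinals of length less than $\lambda$ (respectively, $\kappa^+$). By induction on $\alpha$, using the same lemma at limits, the conditions of height at least $\alpha$ are dense for every $\alpha$ below that cardinal. So $\bb S^*(\kappa)$ forces $\square_{\kappa,2}$. For $\bb S(\lambda)$, let $\dot C$ name a club in $\lambda$. Below any condition, choose a decreasing sequence $\langle s_n\mid n<\omega\rangle$ such that $s_{n+1}$ forces $\dot C$ to have a limit point in $(\gamma^{s_n},\gamma^{s_{n+1}}]$. Extend its union by making $\{\gamma^{s_n}\mid n<\omega\}$ the only club at $\delta=\sup_n\gamma^{s_n}$. The resulting condition forces that $\dot C\cap\delta$ is cofinal in $\delta$ and has order type greater than $\omega$, so $\dot C$ is not a thread. Thus $\bb S(\lambda)$ forces $\square(\lambda,2)$.
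\end{remark}

It remains to verify $\CP^*$ in the three models. We begin with the inaccessible case.

\begin{theorem}
If $\lambda$ is supercompact and remains so after any $\lambda$-directed closed forcing, then $\bb S(\lambda)$ forces that $\lambda$ is inaccessible and that $\square(\lambda,2)$ and $\CP^*(\lambda)$ hold.
\end{theorem}

\begin{proof}
The first two conclusions follow from the remark. For the third, we apply Theorem \ref{mainthm} to each regular $\theta<\lambda$, with $\bb P=\bb S(\lambda)$, $\nu=\tau=\lambda$, and $\bb Q$ trivial. The poset $\bb R={}^{<\lambda}\bb P$ is $\lambda$-directed closed, so in $V[f]$ there is an elementary embedding $j:V[f]\to N$ with critical point $\lambda$. It restricts to an elementary embedding of $V$ into $M=\bigcup_\alpha j(V_\alpha)$. Every proper initial segment of $f$ belongs to $\bb R$, so $j\circ f=j(f)\restriction\lambda\in j(\bb R)\subseteq M$.
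\end{proof}

The next case is that of successors of regular cardinals. GCH is not needed.

\begin{theorem}
If $\kappa$ is regular and uncountable and $\lambda>\kappa$ is measurable, then $\Coll(\kappa,{<}\lambda)*\dot{\bb S}^*(\kappa)$ forces that $\lambda=\kappa^+$ and that $\square_{\kappa,2}$ and $\CP^*(\lambda)$ hold.
\end{theorem}

\begin{proof}
After the collapse, $\lambda=\kappa^+=2^\kappa$, so $\bb S^*(\kappa)$ has size $\lambda$. A measurable $\lambda$ is $\lambda$-supercompact. Hence Corollary \ref{collapsecor}, with $(\kappa,\lambda)$ in place of $(\nu,\kappa)$, applies to $\bb S^*(\kappa)$ and every regular $\theta<\kappa$.
\end{proof}

To reach $\aleph_{\omega+1}$, we observe that a closed forcing may precede a doubly closed one.

\begin{lemma}\label{twosteplemma}
If $\bb E$ is $\nu^+$-closed and forces that $\dot{\bb S}$ is doubly $(\nu+1)$-closed, then $\bb E*\dot{\bb S}$ is doubly $(\nu+1)$-closed.
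\end{lemma}

\begin{proof}
Let $\dot L$ name a witness for $\dot{\bb S}$. For a decreasing sequence $a$ in $\bb E*\dot{\bb S}$, let $\dot a$ name its sequence of second coordinates, and let $L(a)$ consist of the lower bounds $(e,\dot s)$ for $a$ such that $e\Vdash\dot s\in\dot L(\dot a)$. Given mutually cofinal runs $a$ and $b$ of limit length, take $e$ below all their first coordinates. Then $e$ forces that $\dot a$ and $\dot b$ are mutually cofinal runs, so $e\Vdash\dot s\in\dot L(\dot a)\cap\dot L(\dot b)$ for some $\dot s$. Thus $(e,\dot s)\in L(a)\cap L(b)$.
\end{proof}

\begin{theorem}
If there are infinitely many supercompact cardinals, then some forcing extension satisfies $\square_{\aleph_\omega,2}$ and $\CP^*(\aleph_{\omega+1})$.
\end{theorem}

\begin{proof}
Let $\kappa_0=\omega$, let $\kappa_1<\kappa_2<\cdots$ be supercompact with supremum $\mu$, and let $\lambda=\mu^+$. Let $G$ be generic for the full support iteration of the collapses $\Coll(\kappa_n,{<}\kappa_{n+1})$, and let $G_n$ be its restriction to the first $n$ steps. We use the standard properties of this iteration (see \cite{magidor, cfm}): $\kappa_{n+1}$ is supercompact in $V[G_n]$; the remainder of the iteration over $V[G_{n+1}]$ is $\kappa_{n+1}$-closed; and in $V[G]$ we have $\kappa_n=\aleph_n$ and $\lambda=\aleph_{\omega+1}$. Let $H$ be $\bb S^*(\mu)$-generic over $V[G]$, so that $\square_{\aleph_\omega,2}$ holds in $V[G*H]$.

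Given a regular $\theta<\mu$, choose $n$ with $\theta<\kappa_n$, and let $\bb E$ be the remainder of the iteration over $V[G_{n+1}]$. In $V[G_{n+1}]$, the poset $\bb P=\bb E*\dot{\bb S}^*(\mu)$ has size at least $\lambda$, and it is doubly $(\kappa_n+1)$-closed by Proposition \ref{squareprop} and Lemma \ref{twosteplemma}. Apply Corollary \ref{collapsecor} over $V[G_n]$, with $\nu=\kappa_n$ and $\kappa=\kappa_{n+1}$. It shows that $\CP(\mc D)$ holds in $V[G*H]$ for every $\theta$-covering matrix $\mc D$ for $\lambda$.
\end{proof}

\end{document}
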